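\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dif}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title[Variation inequalities for general smartingales]
{Variation inequalities for general smartingales and smooth splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Passenbrunner extended a variation inequality of N.G.~Makarov from dyadic
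martingales to smartingales, their piecewise polynomial analogues on convex
subsets of $\mathbb R^d$. He assumed that the smartingale is sparse and that
sibling atoms have comparable measure. We remove both assumptions. For every
smartingale $(f_n)$ with bounded differences and every small $\lambda>0$ we show that
\[
	\inf_n\Big(f_n-\lambda\sum_{j=1}^n\mathbb E_j|\Delta f_j|\Big)>-\infty
\]
on a set of Hausdorff dimension at least $d-C\lambda^2$, and the order $\lambda^2$
is optimal. The same holds for smooth splines with regular knots, but not
with arbitrary knots: for each order $k\geq2$ there are an orthonormal spline
system and a continuous function whose expansion converges absolutely at no point.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Consider a dyadic martingale $(M_n)$ whose differences $\Delta M_n=M_n-M_{n-1}$
are uniformly bounded and whose variation $\sum_n|\Delta M_n|$ is infinite.
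At Lebesgue typical points, cancellation makes $M_n$ much smaller than its
variation. Nevertheless, N.G.~Makarov \cite[Proposition 6.16]{Makarov1989} proved that
\begin{equation}\label{eq:makarov}
	\liminf_{n\to\infty}\frac{M_n}{\sum_{j=1}^n|\Delta M_j|}>0
\end{equation}
holds on a set of Hausdorff dimension one. The counterparts in function theory
are J.~Bourgain's theorem \cite{Bourgain1993} on the radial variation of bounded
analytic functions and the theorem of P.W.~Jones and P.F.X.~M\"uller
\cite{JonesMueller1997} on Bloch functions. Bourgain's method was carried over to
positive harmonic functions in higher dimensions by V.P.~Havin and
P.A.~Mozolyako \cite{HavinMozolyako2016}; see J.~Fromherz \cite{Fromherz2026} for
a discrete version of their argument and for recent results.

This article deals with the version of \eqref{eq:makarov} for piecewise
polynomials that was introduced by M.~Passenbrunner \cite{Passenbrunner2024}.
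We write $|\cdot|$ for Lebesgue measure, $\|f\|_A=\sup_A|f|$ and
$\osc_Af=\sup_{x,y\in A}|f(x)-f(y)|$. Our data are as follows.
\begin{enumerate}
	\item $\Omega\subset\mathbb R^d$ is bounded and convex, and
	$\mathscr A_0=\{\Omega\},\mathscr A_1,\ldots$ are successively finer finite
	partitions of $\Omega$ into convex Borel sets of positive measure, called
	\emph{atoms}, with $\max_{A\in\mathscr A_n}\diam A\to0$.
	\item $S\neq\{0\}$ is a vector space of real polynomials of degree at most $r$.
	\item There are $K\geq1$ and $\alpha\in(0,1]$ such that for all atoms
	$B\subset A$ and all affine functions $\ell$,
	\begin{equation}\label{eq:shape}
		\osc_B\ell\leq K\Big(\frac{|B|}{|A|}\Big)^{\alpha}\osc_A\ell.
	\end{equation}
\end{enumerate}
For $d=1$, condition \eqref{eq:shape} always holds with $K=\alpha=1$.
In \cite{Passenbrunner2024}, the minimal width of each atom is assumed to be
comparable to its diameter. Then $|A|$ is comparable to $(\diam A)^d$ and
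$\osc_A\ell$ to $|\nabla\ell|\diam A$, which gives \eqref{eq:shape} with
$\alpha=1/d$. Condition \eqref{eq:shape} also admits atoms of unbounded
eccentricity. Unlike \cite{Passenbrunner2024}, we require neither that atoms
are split into two parts nor that $S$ contains a positive function.

Let $S_n$ be the space of functions that agree on each atom of $\mathscr A_n$
with an element of $S$. Denote by $P_n$ the orthogonal projection of $L^2(\Omega)$
onto $S_n$ and by $\mathbb E_n$ the conditional expectation given $\mathscr A_n$,
both for Lebesgue measure. A sequence $f_n\in S_n$ with $P_{n-1}f_n=f_{n-1}$ for
$n\geq1$ is a \emph{smartingale}. We define its variation by
\[
	v_n=\mathbb E_n|\Delta f_n|,\qquad V_n=\sum_{j=1}^nv_j,\qquad V_\infty=\sup_nV_n .
\]
On an atom $A\in\mathscr A_n$, the value of $v_n$ is comparable to $\|\Delta f_n\|_A$.

The main result of \cite{Passenbrunner2024}, Theorem 4.2 there, concerns
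smartingales with uniformly bounded differences. It provides a set of
dimension $d$ on which $\liminf_nf_n/V_n>0$ if $V_\infty=\infty$, and a set of
dimension $d$ on which $V_\infty<\infty$ if $(f_n)$ is uniformly bounded. It
has two further hypotheses. The two children of each atom must have comparable
measure, and $(f_n)$ must be \emph{sparse}, which means that every nonzero
difference is followed by a prescribed number of vanishing ones. Because of
the second hypothesis, the theorem does not apply to the sequence $(P_nf)$ for a general
bounded function $f$. Our results are the following.
\begin{itemize}
	\item Both hypotheses are unnecessary (Theorem~\ref{thm:main}). Moreover,
	$f_n-\lambda V_n$ is bounded below on a set of dimension at least
	$d-C\lambda^2$. For the finiteness of $V_\infty$ on a set of dimension $d$ it
	suffices that $\sup_nf_n<\infty$ pointwise, with no condition on the differences.
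	\item The order $\lambda^2$ is optimal, and in the estimate for $f_n-\lambda V_n$
	the differences cannot be allowed to grow, however slowly. For tensor
	polynomials on dyadic boxes, \eqref{eq:shape} is necessary as well as
	sufficient (Section~\ref{sec:sharp}).
	\item The variation inequality also holds for splines of maximal smoothness
	with regular knots, for instance for Franklin series
	(Theorem~\ref{thm:smooth}). For arbitrary knots it fails in every order
	$k\geq2$ (Theorem~\ref{thm:counter}). This contrasts with the
	$L^\infty$-boundedness of spline projections \cite{Shadrin2001}, their almost
	everywhere convergence \cite{PassenbrunnerShadrin2014} and unconditionality
	in $L^p$ \cite{Passenbrunner2014}, none of which needs a condition on the knots.
\end{itemize}

Like \cite{Makarov1989,Passenbrunner2024}, we argue by a change of measure. In
\cite{Passenbrunner2024}, a perturbation of $(f_n)$ is made into an exact
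smartingale for the new measure, and sparseness supplies enough unknowns for the
resulting linear systems. We only ask for a positive drift, and we take the
densities to be a positive smartingale themselves. They are built from small mean zero
terms carrying the signs of the differences. This idea is familiar from Riesz products
and from \cite{Bourgain1993,HavinMozolyako2016}, although here the projections
$P_n$ are not positive operators. The measures are constructed in
Section~\ref{sec:measure}. Section~\ref{sec:drift} turns drift into pointwise
bounds, Section~\ref{sec:appl} contains the variation inequalities, and
Section~\ref{sec:counter} contains the counterexamples.

The constants $c,C,c_0,C_1,\ldots$, those implicit in $\lesssim,\gtrsim,\simeq$,
and the meaning of ``sufficiently small $t$'' depend only on $d,r,K,\alpha$.
For smooth splines they depend only on the parameters $k,\gamma$ of
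Section~\ref{sec:measure_smooth}.

\section{Change of measure}\label{sec:measure}

For a small parameter $t>0$ we construct a probability measure $\nu$ under which
the differences have a drift proportional to $t$ times their size. We treat
smartingales first and smooth splines afterwards.

\subsection{The case of smartingales}\label{sec:measure_local}
In this subsection we assume that some $g\in S$ satisfies $1/2\leq g\leq1$ on
$\Omega$. In Section~\ref{sec:appl} this will be arranged by passing to an atom.
Let $\mu$ be the probability measure on $\Omega$ proportional to $g^2\dif x$ and
let $\mathbb E_n^\mu$ be its conditional expectations. Put $T=\{u/g:u\in S\}$
and $T_n=\{u/g:u\in S_n\}$, and let $\Pi_n$ be the orthogonal projection of
$L^2(\mu)$ onto $T_n$. The space $T$ contains the constants, and $\Pi_n$ acts
separately on each atom of $\mathscr A_n$. For a smartingale $(f_n)$, the functions
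\[
	u_n=\Delta f_n/g
\]
satisfy $u_n\in T_n$ and $\Pi_{n-1}u_n=0$.

\begin{lem}\label{lem:poly}
	Let $p\in T$, let $B\subset A$ be atoms and let $E\subset A$ be measurable with
	$\mu(E)\geq\mu(A)/2$. Then
	\[
		\|p\|_A\lesssim\frac1{\mu(E)}\int_E|p|\dif\mu,\qquad
		\osc_Bp\lesssim\Big(\frac{\mu(B)}{\mu(A)}\Big)^\alpha\|p\|_A .
	\]
\end{lem}
\begin{proof}
	Ratios of $\mu$-measures and of Lebesgue measures agree up to a factor $4$.
	The Remez inequality of \cite{BrudnyiGanzburg1973} states that
	$\|u\|_A\leq(4d|A|/|F|)^r\|u\|_F$ for polynomials $u$ of degree at most $r$ and
	measurable subsets $F$ of a bounded convex set $A$. For small $c$ it shows that
	$\mu(A\cap\{|p|<c\|p\|_A\})\leq\mu(A)/4$, and the first inequality follows.

	The second inequality and \eqref{eq:shape} are affinely invariant. By John's
	theorem we may assume that the closure of $A$ lies between concentric balls of radii $1$ and
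	$d$. Then $\|\nabla u\|_A\lesssim\|u\|_A$ for $u\in S$ by equivalence of norms,
	and $\diam B\lesssim(|B|/|A|)^\alpha$ by \eqref{eq:shape}. It remains to use
	$\osc_B(u/g)\leq2\osc_Bu+4\|u\|_A\osc_Bg$.
\end{proof}

By the first inequality, $\|\Pi_nh\|_A^2\lesssim\mu(A)^{-1}\int_Ah^2\dif\mu$ for
$A\in\mathscr A_n$, so the operators $\Pi_n$ are uniformly bounded on $L^\infty$. Also,
$|u_n|\lesssim v_n\simeq\mathbb E_n^\mu|u_n|$.

Let $A_n(x)$ be the atom of $\mathscr A_n$ containing $x$, and set
\[
	m_n(x)=\mu(A_n(x)),\qquad\delta_n=1-\frac{m_n}{m_{n-1}}\in[0,1).
\]
We usually suppress the point $x$. These functions satisfy
\begin{equation}\label{eq:delta}
	\sum_{j=1}^n\delta_j\Big(\frac{m_n}{m_j}\Big)^\alpha\leq\frac1\alpha,\qquad
	\sum_{j=1}^n\delta_j\leq1+\log\frac1{m_{n-1}},\qquad
	\mathbb E^\mu_{n-1}\delta_n\leq2\delta_n .
\end{equation}
Indeed, $(1-\delta)^\alpha\leq1-\alpha\delta$ gives
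$\alpha\delta_jm_j^{-\alpha}\leq m_j^{-\alpha}-m_{j-1}^{-\alpha}$, which
telescopes. The second inequality follows from $\delta_j\leq\log(m_{j-1}/m_j)$
and $\delta_n\leq1$. In the third one, each of the sets $A_n$ and
$A_{n-1}\setminus A_n$ contributes at most $\delta_n(x)$ to the average.

The next lemma takes the place of the comparability of siblings. It is a variant of
\cite[Lemma 3.4]{Passenbrunner2024}.

\begin{lem}\label{lem:difference}
	If $h\in T_j$ and $\Pi_{j-1}h=0$, then for all $n\geq j$,
	\[
		\|h\|_{A_j}\lesssim\delta_j\|h\|_\Omega,\qquad
		\osc_{A_n}h\lesssim\delta_j\Big(\frac{m_n}{m_j}\Big)^\alpha\|h\|_\Omega .
	\]
\end{lem}
\begin{proof}
	By Lemma~\ref{lem:poly} it suffices to prove the first inequality, and we may
	assume $\delta_j<1/2$. Write $A=A_{j-1}$, $B=A_j$, and let $p\in T$ agree with
	$h$ on $B$. Since $\int_Ahp\dif\mu=0$, Lemma~\ref{lem:poly} gives
	\[
		\mu(A)\|p\|_A^2\lesssim\int_Bp^2\dif\mu=-\int_{A\setminus B}hp\dif\mu
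		\leq\delta_j\mu(A)\|h\|_\Omega\|p\|_A .\qedhere
	\]
\end{proof}

We now define the densities. Put $\varphi_n=(\Pi_n-\Pi_{n-1})\sgn u_n$, so that
$|\varphi_n|\lesssim1$, and let
\begin{equation}\label{eq:def_w}
	w_0=1,\qquad W_n=\mathbb E_n^\mu w_n,\qquad w_n=w_{n-1}+tW_{n-1}\varphi_n .
\end{equation}
Since $W_{n-1}$ is constant on the atoms of $\mathscr A_{n-1}$, we have
$\Pi_nw_N=w_n$ for $N\geq n$. In particular, $\mathbb E_n^\mu w_N=W_n$ and
$\int w_N\dif\mu=1$.

\begin{lem}\label{lem:positive}
	For sufficiently small $t>0$ and all $n\geq1$, we have $w_n>0$ and
	\begin{equation}\label{eq:W}
		|W_n-W_{n-1}|\leq C_1t\delta_nW_{n-1}.
	\end{equation}
\end{lem}
\begin{proof}
	Let $\sigma_n=\sum_{j=1}^n|W_{j-1}|\delta_j(m_n/m_j)^\alpha$. By
	Lemma~\ref{lem:difference}, $\osc_{A_n}w_n\lesssim t\sigma_n$. We show by
	induction that $W_n>0$ and $\sigma_n\leq2W_n/\alpha$. This is clear for $n=0$;
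	assume it for $n-1$. The $\mu$-averages of $w_{n-1}$ over $A_n$ and over
	$A_{n-1}$ differ by at most $\delta_n\osc_{A_{n-1}}w_{n-1}$. Hence
	\[
		|W_n-W_{n-1}|\leq\delta_n\osc_{A_{n-1}}w_{n-1}+tW_{n-1}\|\varphi_n\|_{A_n}
		\leq C_1t\delta_nW_{n-1},
	\]
	with $C_1$ independent of $n$ and $t$. We require $C_1t\leq\alpha/2$. Then
	$W_n\geq(1-\alpha\delta_n/2)W_{n-1}>0$ and
	\[
		\sigma_n=(1-\delta_n)^\alpha\sigma_{n-1}+\delta_nW_{n-1}
		\leq\frac2\alpha\Big(1-\frac{\alpha\delta_n}2\Big)W_{n-1}\leq\frac2\alpha W_n .
	\]
	This completes the induction. Finally, $|w_n-W_n|\leq\osc_{A_n}w_n\lesssim tW_n$,
	so $w_n>0$ for small $t$.
\end{proof}

\begin{thm}\label{thm:measure}
	For each sufficiently small $t>0$ there is a probability measure $\nu$ on
	$\Omega$ with the following properties.
	\begin{enumerate}[(a)]
		\item $\int h\dif\nu=\int hw_n\dif\mu$ for all $n\geq0$ and $h\in T_n$.
		\item $\int_Au_n\dif\nu\geq c_0t\int_Av_n\dif\nu$ for all $n\geq1$ and
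		$A\in\mathscr A_{n-1}$, where $c_0>0$.
		\item Every Borel set $E$ with $\nu(E)>0$ satisfies $\dimH E\geq d-Ct^2$.
	\end{enumerate}
\end{thm}
\begin{proof}
	We start with a covering argument. Suppose that for some $R,s>0$ and
	$G\subset\Omega$,
	\begin{equation}\label{eq:growth}
		W_n\leq R\,m_{n-1}^{-s}\quad\text{on $G$ for all }n\geq1 .
	\end{equation}
	Let $U$ be a ball of diameter $\rho<\diam\Omega$. For $x\in G\cap U$, take the
	first $n$ with $\diam A_n(x)\leq\rho$. This yields finitely many disjoint atoms
	$B_i\in\mathscr A_{n_i}$ that cover $G\cap U$ and lie in a ball of radius $2\rho$.
	Their parents have diameter larger than $\rho$, so $m_{n_i-1}\gtrsim
	(\rho/\diam\Omega)^{1/\alpha}$ on $B_i$ by \eqref{eq:shape}. Therefore, for
	$N\geq\max_in_i$,
	\begin{equation}\label{eq:cover}
		\sum_i\int_{B_i}w_N\dif\mu=\sum_i\int_{B_i}W_{n_i}\dif\mu
		\leq R'\rho^{d-s/\alpha},
	\end{equation}
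	where $R'$ is independent of $U$ and $N$.

	Let $\nu$ be the weak* limit on $\overline\Omega$ of a subsequence of the
	probability measures $w_N\dif\mu$. By \eqref{eq:W} and \eqref{eq:delta},
	condition \eqref{eq:growth} holds with $G=\Omega$ and $s=C_1t\leq\alpha/2$.
	Thus $\nu(U)\leq R'\rho^{d-1/2}$ for small open balls $U$ of diameter $\rho$.
	Boundaries of atoms have dimension $d-1$, so they are $\nu$-null sets. Hence $\nu$ is
	carried by $\Omega$, and each $h\in T_n$ is bounded and $\nu$-a.e.\ continuous.
	Since $\int hw_N\dif\mu=\int hw_n\dif\mu$ for $N\geq n$, we obtain (a).

	Let $A\in\mathscr A_{n-1}$ and let $W$ be the value of $W_{n-1}$ on $A$. By (a),
	orthogonality and the self-adjointness of $\Pi_n-\Pi_{n-1}$,
	\[
		\int_Au_n\dif\nu=tW\int_Au_n\varphi_n\dif\mu=tW\int_A|u_n|\dif\mu .
	\]
	On the other hand, $\int_Av_n\dif\nu=\int_Av_nW_n\dif\mu\lesssim
	W\int_A|u_n|\dif\mu$ by \eqref{eq:W}. This proves (b).

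	For (c), put $\eta_n=W_n/W_{n-1}-1$, so that $\mathbb E^\mu_{n-1}\eta_n=0$.
	By (a), the conditional expectation of $W_n/W_{n-1}$ given $\mathscr A_{n-1}$
	with respect to $\nu$ equals
	\[
		b_n:=\mathbb E^\mu_{n-1}(1+\eta_n)^2=1+\mathbb E^\mu_{n-1}\eta_n^2
		\leq\exp(2C_1^2t^2\delta_n),
	\]
	where we used \eqref{eq:W} and \eqref{eq:delta}. So $W_n/(b_1\cdots b_n)$ is a
	positive $\nu$-martingale, and it is therefore bounded at $\nu$-almost every
	point. Let $G_R$ be the set of all points at which \eqref{eq:growth} holds with
	$s=2C_1^2t^2$. By \eqref{eq:delta}, $\nu(G_R)\to1$ as $R\to\infty$, so we can choose $R$
	with $\nu(E\cap G_R)>0$. By (a) and \eqref{eq:cover},
	$\nu(G_R\cap U)\leq R'(\diam U)^{d-s/\alpha}$ for all small balls $U$. The mass
	distribution principle gives (c).
\end{proof}

\subsection{The case of smooth splines}\label{sec:measure_smooth}
Fix $k\geq2$ and a dense sequence $(\xi_n)_{n\geq1}$ of distinct points in $(0,1)$.
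Now $S_n$ denotes the space of $C^{k-2}$ splines of degree less than $k$ on
$\Omega=[0,1]$ with knots $\xi_1,\ldots,\xi_n$, and $\mathscr A_n$ is the
partition of $[0,1]$ by these knots into intervals closed on the left. We define
$P_n,\mathbb E_n,v_n,V_n$ as before, and we call $f_n\in S_n$ a \emph{martingale
spline sequence} if $P_{n-1}f_n=f_{n-1}$ for $n\geq1$.

For fixed $n$, put $M=n+k$ and arrange the knots as
\[
	0=\tau_1=\dots=\tau_k<\tau_{k+1}<\dots<\tau_M<\tau_{M+1}=\dots=\tau_{M+k}=1 .
\]
The B-splines $N_1,\ldots,N_M$ form a basis of $S_n$ and a non-negative partition of
unity, with $\supp N_i=[\tau_i,\tau_{i+k}]$. Let $D_i=\tau_{i+k-1}-\tau_i$ for
$2\leq i\leq M$.

\begin{defin}
	The sequence $(\xi_n)$ is \emph{regular} with parameter $\gamma\geq1$ if
	$\gamma^{-1}\leq D_{i+1}/D_i\leq\gamma$ for all $n$ and all $2\leq i<M$.
\end{defin}

This is the $(k-1)$-regularity of \cite{GKKP2015}, where it is shown to
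characterize unconditionality of the orthonormal spline system in $H^1$. The
dyadic sequence $1/2,1/4,3/4,\ldots$ is an example. We assume regularity in
the rest of this subsection.

For $x$ in the atom with endpoints $\tau_j<\tau_{j+1}$, let
$I_n(x)=[\tau_{j-k+1},\tau_{j+k}]$ and $h_n(x)=|I_n(x)|$. By regularity,
$h_n(x)\simeq D_i$ whenever $|i-j|\leq2k$. Hence $h_n\simeq|\supp N_i|$ on
$\supp N_i$, and the differentiation formula for B-splines gives
$|N_i'|\lesssim1/h_n$ a.e. For the same reason,
\begin{equation}\label{eq:mesh}
	h_n\leq h_{n-1}\lesssim h_n,\qquad
	\{y\in[0,1]:|y-x|\leq ch_n(x)\}\subset I_n(x).
\end{equation}
Put $\ell_n=h_n(\xi_n)$, and let $d_n(x)$ be the number of points
$\xi_1,\ldots,\xi_{n-1}$ strictly between $x$ and $\xi_n$. Then
\begin{equation}\label{eq:compare}
	\ell_n\geq C_2^{-1-d_n(x)}h_n(x),\quad|x-\xi_n|\leq C_2^{1+d_n(x)}h_n(x),\quad
	h_n(x)\lesssim\ell_n+|x-\xi_n| .
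\end{equation}
The first two inequalities follow by passing from atom to atom. For the last
one, either $d_n(x)<k$ and $h_n(x)\simeq\ell_n$, or the $k$ knots between $x$ and
$\xi_n$ closest to $x$ span a length comparable to $h_n(x)$. Since $h_n$ is at
least the length of the respective atom, we also have
\begin{equation}\label{eq:length}
	\Big|\int_{\xi_n}^x\frac{\dif y}{h_{n-1}(y)}\Big|\leq1+d_n(x).
\end{equation}

We use the following theorem of M.~Passenbrunner and A.~Shadrin
\cite{PassenbrunnerShadrin2014}: there is $\beta>0$, depending only on $k$, such
that the inverse $(b_{ij})$ of the Gram matrix $(\langle N_i,N_j\rangle)$ satisfies
\begin{equation}\label{eq:gram}
	|b_{ij}|\lesssim\frac{e^{-3\beta|i-j|}}{\tau_{\max(i,j)+k}-\tau_{\min(i,j)}} .
\end{equation}
Let $\varphi_n\in S_n$ be orthogonal to $S_{n-1}$ with $\|\varphi_n\|_2^2=\ell_n$.
Given a martingale spline sequence, we choose the signs so that
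$\Delta f_n=a_n\varphi_n$ with $a_n\geq0$. Define
\[
	\rho_n=\beta d_n,\qquad
	\chi_n(x)=e^{-3\rho_n(x)}\frac{\ell_n}{\ell_n+|x-\xi_n|},\qquad
	\psi_n=\sum_{i=1}^M\chi_n(\tau_i)N_i\in S_n .
\]
The next lemma is a simple form of estimates in \cite[Section 3]{Passenbrunner2014}.

\begin{lem}\label{lem:envelope}
	We have $|\varphi_n|+\mathbb E_n|\varphi_n|\lesssim\psi_n\simeq\chi_n$ and
	$|\varphi_n'|+|\psi_n'|\lesssim\chi_n/h_n$ a.e. Moreover,
	$a_n\lesssim\|\Delta f_n\|_\Omega$.
\end{lem}
\begin{proof}
	By the last inequality in \eqref{eq:compare}, the values of $\chi_n$ on
	$\supp N_i$ are comparable to each other. Let $\xi_n=\tau_p$. If
	$j\notin[p-k,p]$, then $N_j\in S_{n-1}$ and $\langle\varphi_n,N_j\rangle=0$.
	Otherwise $\xi_n\in\supp N_j$, so $|\supp N_j|\simeq\ell_n$ and
	$|\langle\varphi_n,N_j\rangle|\lesssim\ell_n$. By \eqref{eq:gram}, the
	coefficient $\sum_jb_{ij}\langle\varphi_n,N_j\rangle$ of $N_i$ in $\varphi_n$ is
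	therefore $O(\chi_n(\tau_i))$. The pointwise bounds follow. By
	\eqref{eq:compare}, the integral of $\chi_n$ over the atom containing $x$ is
	$O(e^{-3\rho_n(x)}\ell_n)$. Hence $\|\varphi_n\|_1\lesssim\ell_n$ and
	$a_n\ell_n=\langle\Delta f_n,\varphi_n\rangle\lesssim\|\Delta f_n\|_\Omega\ell_n$.
\end{proof}

The role of \eqref{eq:delta} is played by the following inequalities.

\begin{lem}\label{lem:count}
	For $1\leq m\leq n$ we have, at every point of $[0,1]$,
	\[
		\sum_{j=m}^ne^{\rho_j}\chi_j\lesssim1+\log\frac{h_m}{h_n},\qquad
		\sum_{j=1}^ne^{\rho_j}\chi_j\Big(\frac{h_n}{h_j}\Big)^{1/2}\lesssim1 .
	\]
\end{lem}
\begin{proof}
	Fix $x$ and an integer $i\geq0$. Let $j_1<\dots<j_N$ be the indices
	$j\in[m,n]$ with $\xi_j>x$ and $d_j(x)=i$. The points $s_l=\xi_{j_l}$ decrease
	with $l$. Put $\eta=C_2^{-1-i}h_n(x)$ and $y_l=s_l-x+\eta$. By
	\eqref{eq:compare}, $\eta\leq\ell_{j_l}$ and $y_1\leq2C_2^{1+i}h_m(x)$. For
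	$l\geq k$, the $k$ points $s_l<\dots<s_{l-k+1}$ are knots at time $j_l$, so
	$\ell_{j_l}\lesssim y_{l-k+1}-y_l$ by regularity. Thus
	\[
		\frac{\ell_{j_l}}{\ell_{j_l}+s_l-x}\leq\frac{2\ell_{j_l}}{\ell_{j_l}+y_l}
		\lesssim\frac{y_{l-k+1}-y_l}{y_{l-k+1}}\leq\log\frac{y_{l-k+1}}{y_l}.
	\]
	For $l<k$ the left-hand side is at most one. Its sum over all $l$ is therefore
	$\lesssim1+\log(y_1/\eta)\lesssim1+i+\log(h_m(x)/h_n(x))$. We multiply by
	$e^{-2\beta i}$ and sum over $i$. The indices with $\xi_j<x$ are treated
	symmetrically, and at most one index has $\xi_j=x$. This proves the first
	inequality. The second follows by applying the first to each group of
	indices $j$ with $2^i\leq h_j(x)/h_n(x)<2^{i+1}$.
\end{proof}

In analogy with \eqref{eq:def_w}, we set
\[
	w_0=1,\qquad w_n=w_{n-1}+tw_{n-1}(\xi_n)\varphi_n,\qquad
	\omega_n=w_{n-1}(\xi_n)\ell_n .
\]

\begin{thm}\label{thm:measure_smooth}
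	For sufficiently small $t>0$ we have $w_n>0$ and $|w_n'|\lesssim tw_n/h_n$ a.e.
	There is a probability measure $\nu$ with support $[0,1]$ such that
	$\nu(I_n(x))\lesssim h_n(x)w_n(x)$ for all $x$ and $n$, and
	\begin{equation}\label{eq:drift_smooth}
		\int\varphi_n\dif\nu=t\omega_n,\qquad
		\int\psi_n\dif\nu\simeq\int e^{\rho_n}\psi_n\dif\nu\simeq\omega_n .
	\end{equation}
\end{thm}
\begin{proof}
	Assume inductively that $w_j>0$ and $|w_j'|\leq\beta w_j/h_j$ for $j<n$. By
	\eqref{eq:length},
	\begin{equation}\label{eq:harnack}
		\Big|\log\frac{w_{j-1}(\xi_j)}{w_{j-1}(x)}\Big|\leq\beta+\rho_j(x),
		\qquad1\leq j\leq n .
	\end{equation}
	Hence $|w_j-w_{j-1}|\lesssim te^{\rho_j}\chi_jw_{j-1}$. For small $t$, this gives
	$w_n\simeq w_{n-1}>0$ and, by Lemma~\ref{lem:count},
	$w_{j-1}\lesssim(h_j/h_n)^{1/2}w_n$. Using that lemma again,
	\[
		|w_n'|\lesssim t\sum_{j=1}^nw_{j-1}\frac{e^{\rho_j}\chi_j}{h_j}
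		\lesssim\frac{tw_n}{h_n}\sum_{j=1}^ne^{\rho_j}\chi_j
		\Big(\frac{h_n}{h_j}\Big)^{1/2}\lesssim\frac{tw_n}{h_n}.
	\]
	The constants do not depend on $n$ or $t$, so the induction closes for small $t$.

	Let $\nu$ be a weak* limit point of the probability measures $w_N\dif x$.
	Splines are continuous, so $\int s\dif\nu=\int sw_n\dif x$ for $s\in S_n$. This
	gives the identity in \eqref{eq:drift_smooth}. It also shows that every B-spline
	has positive integral, so $\nu$ has full support. The indicator function of
	$I_n(x)$ is dominated by the sum of a bounded number of B-splines, on whose
	supports $h_n\simeq h_n(x)$ and $w_n\simeq w_n(x)$. This gives the bound for
	$\nu(I_n(x))$. Together with \eqref{eq:compare} and \eqref{eq:harnack}, it
	yields for $x\in A\in\mathscr A_n$
	\[
		\int_Ae^{\rho_n}\psi_n\dif\nu\lesssim e^{-2\rho_n(x)}\ell_nw_n(x)
		\lesssim e^{-\rho_n(x)}\omega_n .
	\]
	Summing over $A$, we obtain the upper bounds in \eqref{eq:drift_smooth}. For the lower
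	bounds, note that $\int\psi_n\dif\nu\geq\int_{I_n(\xi_n)}\psi_nw_n\dif x\gtrsim\omega_n$.
\end{proof}

\section{Pointwise bounds from positive drift}\label{sec:drift}

In this section we show that sums with positive drift are almost surely bounded
below. This replaces the law of the iterated logarithm used in
\cite{Makarov1989,Passenbrunner2024}. The proof adapts the classical exponential
supermartingale method (see \cite{Freedman1975}). Since our functions are not
adapted to the filtration, we use the total variation of the exponential
instead of a maximal inequality.

\begin{lem}\label{lem:drift}
	Let $\nu$ be a probability measure and $L,\varepsilon>0$. Let $Y_n$ and
	$\rho_n\geq0$ be bounded measurable functions with $|Y_n|\leq L$, and put
	$X_n=\sum_{j=1}^nY_j$. Suppose that for each $n\geq1$ there is a finite measurable
	partition such that each of its sets $A$ satisfies, for some number $z_A$,
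	\[
		|X_{n-1}-z_A|\leq L(1+\rho_n)\ \text{ on }A,\qquad
		\int_AY_n\dif\nu\geq\varepsilon\int_A|Y_n|e^{\rho_n}\dif\nu .
	\]
	Then $\inf_nX_n>-\infty$ holds $\nu$-almost surely.
\end{lem}
\begin{proof}
	Let $s=\min(1,\varepsilon/(2e))$, $\theta=s/(2L)$ and $Z_n=e^{-\theta X_n}$. By
	the mean value theorem, we have on $A$
	\[
		Z_{n-1}-Z_n=\theta e^{-\theta z_A}Y_ne^{\zeta},\qquad|\zeta|\leq s(1+\rho_n).
	\]
	Here $e^\zeta\leq e^{1+\rho_n}$ and, by convexity,
	$|e^\zeta-1|\leq se^{1+\rho_n}\leq\varepsilon e^{\rho_n}/2$. Therefore
	\[
		\int_A(Z_{n-1}-Z_n)\dif\nu
		\geq\frac\varepsilon2\theta e^{-\theta z_A}\int_A|Y_n|e^{\rho_n}\dif\nu
		\geq\frac\varepsilon{2e}\int_A|Z_{n-1}-Z_n|\dif\nu .
	\]
	We sum over $A$ and $n$. As $Z_0=1$ and $Z_n>0$, we get
	$\int\sum_n|Z_n-Z_{n-1}|\dif\nu\leq2e/\varepsilon$. Hence $\sup_nZ_n<\infty$
	almost surely.
\end{proof}

For smooth splines we will use the lemma in the following form.

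\begin{prop}\label{prop:drift_smooth}
	Let $\nu$ be the measure from Theorem~\ref{thm:measure_smooth}, and let
	$Y_n=p_n\varphi_n+q_n\psi_n$ with bounded real sequences $(p_n),(q_n)$. If
	$\int Y_n\dif\nu\geq\varepsilon(|p_n|+|q_n|)\omega_n$ for some $\varepsilon>0$
	and all $n$, then $\inf_n\sum_{j=1}^nY_j>-\infty$ holds $\nu$-almost surely.
\end{prop}
\begin{proof}
	We may assume $|p_n|+|q_n|\leq1$. Lemmas~\ref{lem:envelope} and~\ref{lem:count}
	give $|Y_n|\lesssim1$ and $|X_{n-1}'|\lesssim\sum_{j<n}\chi_j/h_j\lesssim1/h_{n-1}$.
	Thus $|X_{n-1}-X_{n-1}(\xi_n)|\lesssim1+\rho_n$ by \eqref{eq:length}. Moreover,
	$\int|Y_n|e^{\rho_n}\dif\nu\lesssim(|p_n|+|q_n|)\omega_n$ by
	\eqref{eq:drift_smooth}. Apply Lemma~\ref{lem:drift} with the trivial partition.
\end{proof}

\section{Application: Variation inequalities}\label{sec:appl}

We now combine the two previous sections. For $\lambda>0$, let
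\[
	E_\lambda=\Big\{x\in\Omega:\inf_n\big(f_n(x)-\lambda V_n(x)\big)>-\infty\Big\}.
\]
At each point of $E_\lambda$, either $V_\infty<\infty$ or
$\liminf_nf_n/V_n\geq\lambda$.

\begin{thm}\label{thm:main}
	Assume conditions (1)--(3) of the introduction. There are $\lambda_0,C>0$,
	depending only on $d,r,K,\alpha$, such that the following holds for every
	smartingale $(f_n)$ and all $0<\lambda\leq\lambda_0$.
	\begin{enumerate}[(i)]
		\item If $\sup_n\|\Delta f_n\|_\Omega<\infty$, then for every nonempty open set
		$U\subset\Omega$,
		\[
			\dimH(E_\lambda\cap U)\geq d-C\lambda^2 .
		\]
		In particular, if also $V_\infty=\infty$ on $U$, then $\liminf_nf_n/V_n>0$ on a
		subset of $U$ of Hausdorff dimension $d$.
		\item If $\sup_nf_n(x)<\infty$ for all $x\in\Omega$, or only for all $x$ in a
		set of second category, then $\dimH\{V_\infty<\infty\}=d$.
		\item If $S$ contains the constants and $f_n-f_0\leq1$ for all $n$, then
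		\[
			\dimH\{V_\infty\leq1/\lambda\}\geq d-C\lambda^2 .
		\]
	\end{enumerate}
\end{thm}
\begin{proof}
	We first localize. Given a nonempty open set $U$, choose $g\in S$ and $x_0\in U$ with
	$g(x_0)=3/4$. For large $N$, the atom $A_N(x_0)$ lies in $U$, and
	$1/2\leq g\leq1$ on it. We replace $\Omega$ by this atom and $(f_n)$ by the
	restriction of $(f_{N+n})$. This preserves $d,r,K,\alpha$ and changes the
	variation by a bounded function. We are then in the setting of
	Section~\ref{sec:measure_local}, and we let $\nu$ be the measure from
	Theorem~\ref{thm:measure}.

	(i) Let $|\Delta f_n|\leq L$, put $t=4\lambda/c_0$, and set
	$Y_n=u_n-2\lambda v_n$. Then $|Y_n|\lesssim v_n\leq L$. By
	Theorem~\ref{thm:measure}(b),
	\[
		\int_AY_n\dif\nu\geq2\lambda\int_Av_n\dif\nu\gtrsim\lambda\int_A|Y_n|\dif\nu,
		\qquad A\in\mathscr A_{n-1}.
	\]
	The function $V_{n-1}$ is constant on $A$, so Lemma~\ref{lem:difference} and
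	\eqref{eq:delta} give
	\[
		\osc_A\sum_{j<n}Y_j\lesssim L\sum_{j<n}\delta_j
		\Big(\frac{m_{n-1}}{m_j}\Big)^\alpha\lesssim L .
	\]
	Hence Lemma~\ref{lem:drift} applies with $\rho_n=0$ and the partitions
	$\mathscr A_{n-1}$. It shows that $f_n/g-2\lambda V_n$ is bounded below at
	$\nu$-almost every point. Multiplying by $g\in[1/2,1]$, we get
	$\nu(E_\lambda)=1$. Now apply Theorem~\ref{thm:measure}(c). The last assertion
	follows by letting $\lambda\to0$.

	(ii) For some $b>0$, the set $\{\sup_nf_n\leq b\}$ is dense in a nonempty open
	set $U\subset\Omega$. Since $f_n$ is continuous in the interior of each atom of
	$\mathscr A_n$, we have $f_n\leq b$ a.e.\ on $U$. After localizing in $U$, parts
	(a) and (b) of Theorem~\ref{thm:measure} give
	\begin{equation}\label{eq:integrated}
		c_0t\int V_n\dif\nu\leq\int\frac{f_n-f_0}g\,w_n\dif\mu .
	\end{equation}
	The right-hand side is at most $2(b+\|f_0\|_\Omega)$. So $V_\infty<\infty$ holds
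	$\nu$-almost surely, and $\dimH\{V_\infty<\infty\}\geq d-Ct^2$. Let $t\to0$.

	(iii) Here we take $g=1$ and do not localize. The right-hand side of
	\eqref{eq:integrated} is at most one. With $t=2\lambda/c_0$, Chebyshev's
	inequality gives $\nu(V_\infty\leq1/\lambda)\geq1/2$, and
	Theorem~\ref{thm:measure}(c) applies.
\end{proof}

\begin{thm}\label{thm:smooth}
	Assertions (i) and (iii) of Theorem~\ref{thm:main} hold, with $d=1$, for all
	martingale spline sequences of order $k\geq2$ with regular knots. The constants
	$\lambda_0,C$ depend only on $k$ and $\gamma$.
\end{thm}

The projections $P_n$ are uniformly bounded on $L^\infty$ \cite{Shadrin2001}.
So for regular knots, the orthonormal spline series of every bounded function
converges absolutely on a set of Hausdorff dimension one.

\begin{proof}
	Let $\nu$ be the measure from Theorem~\ref{thm:measure_smooth}. We first show that
	\begin{equation}\label{eq:dim_smooth}
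		\dimH E\geq1-Ct^2\qquad\text{for every Borel set $E$ with }\nu(E)>0 .
	\end{equation}
	From $|w_{j-1}'|\lesssim tw_{j-1}/h_{j-1}$ and \eqref{eq:length} we get, for small $t$,
	\[
		\Big|\frac{w_{j-1}(\xi_j)}{w_{j-1}}-1\Big|\leq e^{Ct(1+d_j)}-1\lesssim te^{\rho_j},
		\quad\text{hence}\quad
		\log\frac{w_j}{w_{j-1}}\leq t\varphi_j+Ct^2e^{\rho_j}\chi_j .
	\]
	By \eqref{eq:drift_smooth}, Proposition~\ref{prop:drift_smooth} applies to
	$Y_j=C_3t\psi_j-\varphi_j$ if $C_3$ is large enough. So for $\nu$-almost every
	$x$, the sums $\sum_{j\leq n}(\varphi_j-C_3t\psi_j)(x)$ are bounded above. For
	these $x$, Lemma~\ref{lem:count} yields $w_n(x)\leq R(x)h_n(x)^{-Ct^2}$ for all
	$n$, with some $R(x)<\infty$. Thus $\nu(I_n(x))\lesssim R(x)h_n(x)^{1-Ct^2}$.
	Since $h_n(x)\to0$, it follows from \eqref{eq:mesh} that
	$\nu([x-s,x+s])\lesssim R(x)s^{1-Ct^2}$ for all small $s>0$. The mass
	distribution principle gives \eqref{eq:dim_smooth}.

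	Recall from Lemma~\ref{lem:envelope} that $v_n\lesssim a_n\psi_n$. In case (i),
	the sequence $(a_n)$ is bounded. For a small constant $c$, the functions
	$Y_n=a_n(\varphi_n-ct\psi_n)$ satisfy $\int Y_n\dif\nu\geq ta_n\omega_n/2$.
	Proposition~\ref{prop:drift_smooth} shows that $\nu(E_\lambda)=1$ if $t$ is a
	suitable constant multiple of $\lambda$. As $\nu(U)>0$, assertion (i) follows from
	\eqref{eq:dim_smooth}. In case (iii), \eqref{eq:drift_smooth} gives
	\[
		t\int V_n\dif\nu\lesssim t\sum_{j\leq n}a_j\omega_j=\int(f_n-f_0)\dif\nu\leq1,
	\]
	and we conclude by Chebyshev's inequality and \eqref{eq:dim_smooth}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section we show that the dimension estimate has the correct order. We also
show that the hypotheses on the differences, on the atoms and on the knots
cannot be dropped.

\subsection{The case of smartingales}\label{sec:sharp}

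\begin{rem}
	The optimality of $\lambda^2$ is the classical computation for frequencies of
	binary digits. Bisect $[0,1)^d$ in the coordinate directions in cyclic order,
	let $S$ consist of the constants, and let $f_0=0$ and $\Delta f_n=\pm1$ on the two
	halves of each atom. Then $V_n=n$. For $0<\lambda'<\lambda$, every point of
	$E_\lambda$ lies in $\{f_n\geq\lambda'n\}$ for all large $n$. By Hoeffding's
	inequality, this set consists of at most $2^ne^{-\lambda'^2n/2}$ atoms of
	diameter $\simeq2^{-n/d}$. Hence $\dimH E_\lambda\leq d-d\lambda^2/(2\log2)$ for
	$0<\lambda\leq1$.
\end{rem}

\begin{prop}
	Let $S$ be the space of affine functions on $[0,1)$, with the dyadic partitions.
	For every positive sequence $L_n\to\infty$ there is a smartingale with
	$|\Delta f_n|\leq L_n$ such that $\liminf_nf_n=-\infty$ and $V_\infty=\infty$
	at every point.
\end{prop}
\begin{proof}
	Let $\psi$ have period one, with $\psi=-1$ on $[0,1/2)$ and $\psi(x)=19-24x$ on
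	$[1/2,1)$. Then $\psi$ is orthogonal to $S$, $|\psi|\leq7$, and $\psi\leq-2$ on
	$[7/8,1)$. So for each $y$, one of the numbers $\psi(y),\psi(2y),\psi(4y)$ is at
	most $-1$. Let $f_0=0$ and $\Delta f_n(x)=a_n\psi(2^{n-1}x)$. Here $a_n=0$
	outside an infinite sequence of disjoint triples of consecutive integers, and the
	nonzero values of $a_n$ are $9,9^2,9^3,\ldots$ in this order. We place the triples
	so late that $7a_n\leq L_n$. For each $x$, every triple contains an index $n$ with
	$f_n(x)\leq-a_n+7a_n/8=-a_n/8$. Since $|f_n|\lesssim V_n$, both assertions follow.
\end{proof}

Next, let $\Omega=[0,1)^d$ with $d\geq2$. Let $\mathscr A_n$ arise by bisecting
all boxes of $\mathscr A_{n-1}$ in a direction $i_n\in\{1,\ldots,d\}$, each
direction being used infinitely often. Let $S$ consist of the polynomials of degree
at most $s\geq1$ in each variable. The following proof uses the well-known fact
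that a planar martingale whose steps are orthogonal to its position can be
bounded and have infinite variation.

\begin{prop}
	In this setting, if \eqref{eq:shape} fails for all $K$ and $\alpha$, then there is a
	uniformly bounded smartingale with $V_\infty=\infty$ at every point.
\end{prop}
\begin{proof}
	If every direction occurred among any $N$ consecutive terms of $(i_n)$, then
	\eqref{eq:shape} would hold with $K=2$ and $\alpha=1/N$. So some direction, say the
	first, is missing from arbitrarily long blocks of indices $a<n\leq a+N$. Fix such
	a block. The constants below depend only on $d$ and $s$.

	Choose $\psi\neq0$ on $[0,1)$ that is a polynomial of degree at most $s$ on each
	half and is orthogonal to all polynomials of degree at most $s$. It vanishes
	identically on neither half. Let $\psi_n(x)$ be $\psi$, transplanted affinely to
	the side of $A_{n-1}(x)$ in direction $i_n$ and evaluated at $x_{i_n}$. Define
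	functions with values in $\mathbb R^2$ by $Z_a=0$ and $Z_n=Z_{n-1}+\psi_n\eta_n$.
	Here $\eta_n$ is, on each box of $\mathscr A_{n-1}$, a constant unit vector
	orthogonal to the value of $Z_{n-1}$ at the center. Summing one geometric series
	for each direction shows that $Z_{n-1}$ has oscillation $\lesssim1$ on this box.
	Hence $|Z_n|^2\leq|Z_{n-1}|^2+C$, and $|Z_n|\lesssim\sqrt N$.

	Let $y(x)\in[0,1)$ be the coordinate $x_1$, rescaled from the first side of
	$A_a(x)$. Since $i_n\neq1$, Fubini's theorem shows that
	$\psi_n\langle\eta_n,(1,y)\rangle\in S_n$ is orthogonal to $S_{n-1}$. The mean of
	its modulus over each atom of $\mathscr A_n$ is $\gtrsim1$, because $y$ ranges
	over all of $[0,1)$ there. So these $N$ differences have partial sums
	$O(\sqrt N)$ and variation $\gtrsim N$ everywhere. Finally, take disjoint blocks
	of lengths $16^j$, multiply the differences in block $j$ by $8^{-j}$, and let all
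	other differences vanish.
\end{proof}

\subsection{The case of smooth splines}
Theorem~\ref{thm:main} holds for arbitrary partitions of an interval, so one might
expect Theorem~\ref{thm:smooth} to hold for arbitrary knots. This is false. We do
not claim, however, that it fails for each individual sequence that is not regular.

\begin{thm}\label{thm:counter}
	For every $k\geq2$ there are a dense sequence of distinct knots in $(0,1)$ and a
	function $f\in C[0,1]$ such that the orthogonal projections $P_n$ onto the
	corresponding spline spaces of order $k$ satisfy
	\[
		\sum_{n=1}^\infty|P_nf(x)-P_{n-1}f(x)|=\infty\qquad\text{for every }x\in[0,1].
	\]
\end{thm}

The sequence $f_n=P_nf$ is uniformly bounded by \cite{Shadrin2001}, so
$V_\infty=\infty$ and $f_n/V_n\to0$ at every point.

For the proof we use finite lists $\xi_1,\ldots,\xi_N$ in $(0,1)$ in which a
point may occur up to $k$ times. If $\xi_n$ is the $j$th occurrence of a point,
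put $p_n(x)=(x-\xi_n)_+^{k-j}$, which for $j=k$ is the indicator function of
$\{x>\xi_n\}$. The space $S_n$ is spanned by the polynomials of degree less than
$k$ and by $p_1,\ldots,p_n$. For $h\in S_N$, write
\[
	\Delta_nh=(P_n-P_{n-1})h,\qquad\mathcal Vh=\sum_{n=1}^N|\Delta_nh| .
\]
Pointwise inequalities for lists with repetitions are meant off the knots, and they
pass to one-sided limits. We have $\mathcal Vh\geq|h-P_nh|$ for all $n\geq0$, and
appending further knots does not change $\mathcal Vh$.

A $k$-fold knot splits $S_n$ into the orthogonal sum of its parts on the two sides.
Suppose that all knots of a list are $k$-fold, and let $I$ be a \emph{gap}, that
is, one of the intervals into which they divide $[0,1]$. Given a second list and a
spline $h$ for it, we can \emph{insert} $h$ into $I$: we append the affine copy of
the second list in $I$ and form the affine copy $h_I$ of $h$, extended by zero. The
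differences of $h_I$ at the new indices are the copies of the functions $\Delta_nh$.
If $P_0h=0$, then $h_I$ is orthogonal to the spline space of the first list.

The first lemma is where $k\geq2$ enters. Across a knot at which splines are
continuous, the projection can see a negative mass as a positive one.

\begin{lem}\label{lem:block}
	For every $\Lambda>0$ there are a list and $h\in S_N$ with $P_0h=0$,
	$\mathcal Vh\geq\Lambda h$ and $\inf\mathcal Vh>0$.
\end{lem}
\begin{proof}
	We first find a list and a step function $h_0$ in its spline space with
	\begin{equation}\label{eq:h0}
		\int h_0\dif x>0,\qquad\mathcal Vh_0\geq\Lambda h_0 .
	\end{equation}
	Let $\Phi(x,y)$ be the reproducing kernel of the polynomials of degree less than
	$k$ in $L^2[0,1]$, and let $\kappa=\Phi(\cdot,0)$. Then
	$\kappa(0)=\|\kappa\|_2^2>0$. Since $k\geq2$, we have
	$\int_0^1y\kappa(y)\dif y=0$, so $\kappa$ takes negative values. Choose a step
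	function $\sigma\geq0$ with $\int_0^1\sigma\kappa\dif x=-1$, and an integer $q\geq1$
	with $\kappa\geq\kappa(0)/2$ on $[0,2^{-q}]$.

	By affine invariance we may work on $[-1,2^{J+q}]$. For $\eta>0$, let
	\[
		h_0(x)=-\sigma(-x)\ \text{ on }(-1,0),\qquad
		h_0=\eta2^{-j}\ \text{ on }(2^{j-1},2^j),\quad1\leq j\leq J,
	\]
	and $h_0=0$ elsewhere. The list begins with the point $0$, taken $k-1$ times. It
	continues with $2^{J+q-1},\ldots,2,1$, each taken $k$ times, and it ends with the
	knots that are still needed to make $h_0$ a spline.

	Fix $1\leq j\leq J$ and $x\in(2^{j-1},2^j)$, and put $s=2^{j+q}$. For some $n$,
	the operator $P_n$ acts on $L^2(-1,s)$ as the projection onto the continuous
	functions that are polynomials of degree less than $k$ on $(-1,0)$ and on $(0,s)$.
	Let $Q$ be the projection onto the same space without the continuity condition.
	On the range of $Q$, the jump at $0$ is the inner product with the function $R$
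	given by $R(y)=-\kappa(-y)$ for $y<0$ and $R(y)=\kappa(y/s)/s$ for $y>0$. Hence
	\[
		P_nh_0(x)=Qh_0(x)-\frac{\langle h_0,R\rangle}{\|R\|_2^2}R(x),\qquad
		\|R\|_2^2=\kappa(0)\Big(1+\frac1s\Big)\leq2\kappa(0).
	\]
	In the following estimates, the constants depend only on $k$. We have
	$\langle h_0,R\rangle=-1+O(\eta)\leq-1/2$ for small $\eta$, and
	$R(x)\geq\kappa(0)/(2s)$. For $0<y<s$ we have
	$\Phi(x/s,y/s)\geq\kappa(x/s)-Cy/s\geq-Cy/s$ and $0\leq yh_0(y)\leq\eta$, so
	\[
		Qh_0(x)=\frac1s\int_0^s\Phi\Big(\frac xs,\frac ys\Big)h_0(y)\dif y
		\geq-\frac{C\eta}s .
	\]
	Thus $P_nh_0(x)\geq(1/8-C\eta)2^{-j-q}$. If $\eta$ is small enough, independently
	of $J$, this is at least $(\Lambda+1)h_0(x)$, and then
	$\mathcal Vh_0(x)\geq\Lambda h_0(x)$. At all other points $h_0\leq0$. Finally,
	$\int h_0\dif x=\eta J/2-\int_0^1\sigma\dif x>0$ for large $J$. This proves
	\eqref{eq:h0}, and we rescale to $[0,1]$.

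	Now divide $[0,1]$ by $k$-fold knots into $m$ equal gaps, insert $h_0$ into each
	of them, and let $H$ be the sum of the copies. Then $\mathcal VH\geq\Lambda H$.
	As $m\to\infty$, $H$ tends weakly in $L^2$ to the positive constant
	$\int h_0\dif x$. Hence $P_0H>0$ on $[0,1]$ for large $m$. The function $h=H-P_0H$
	satisfies $\mathcal Vh=\mathcal VH\geq\Lambda H\geq\Lambda h$. On $\{H>0\}$ this
	gives a positive lower bound for $\mathcal Vh$, since $H$ is a step function. On
	$\{H\leq0\}$ we have $\mathcal Vh\geq|h|\geq\min P_0H>0$.
\end{proof}

\begin{lem}\label{lem:iterate}
	For every $\Lambda>0$ there are a list and $G\in S_N$ with $P_0G=0$, $|G|\leq2$,
	$|\Delta_nG|\leq1$ for all $n$, and $\mathcal VG\geq\Lambda/4$.
\end{lem}
\begin{proof}
	Take $h$ from Lemma~\ref{lem:block}. Extend its list so that all knots are
	$k$-fold and all gaps have length at most $1/2$. Let $B$ be a common bound for
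	$|h|$, $|h'|$ and all $|\Delta_nh|$, and let $\varepsilon=1/(4B)$. Start with the
	empty list and $G_0=0$. To obtain $G_m$, consider each gap $I$ of the list of
	$G_{m-1}$, and let $z$ be the value of $G_{m-1}$ at its midpoint. If $|z|\geq1$,
	leave $I$ untouched; it then stays untouched in all later steps. Otherwise insert
	$h$ into $I$, and add $\varepsilon h_I$ if $z\geq0$ and $-\varepsilon h_I$ if $z<0$.

	Each insertion increases $\mathcal V$ by $\varepsilon\mathcal Vh_I$, and all
	differences are bounded by $1/4$. On each gap of its list, $G_m$ has oscillation
	at most $\varepsilon B\sum_{i\geq1}2^{-i}=1/4$. In particular, $|G_m|\leq3/2$. We
	claim that
	\begin{equation}\label{eq:lyapunov}
		|G_m|\leq\frac12+\frac{\mathcal VG_m}\Lambda .
	\end{equation}
	For the induction step, it suffices to consider a point $x$ with $|G_m(x)|>1/2$
	in a gap $I$ where an insertion was made. Then $G_m(x)$, $G_{m-1}(x)$ and $z$ have
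	the same sign. Therefore
	\[
		|G_m(x)|=|G_{m-1}(x)|+\varepsilon h_I(x)
		\leq|G_{m-1}(x)|+\varepsilon\mathcal Vh_I(x)/\Lambda,
	\]
	which proves \eqref{eq:lyapunov}.

	Let $G=G_m$, where $m\varepsilon\inf\mathcal Vh\geq\Lambda$. At points that took
	part in $m$ insertions, $\mathcal VG\geq\Lambda$. Every other point lies in a
	gap that was left untouched. There $|G|\geq3/4$, and so $\mathcal VG\geq\Lambda/4$
	by \eqref{eq:lyapunov}.
\end{proof}

It remains to separate the multiple knots.

\begin{lem}\label{lem:simple}
	Let $\xi_1,\ldots,\xi_N$ be distinct and let $\Lambda,\delta>0$. This list can be
	extended to a list of $N'$ distinct points, with gaps shorter than $\delta$, such that
	some $F\in S_{N'}$ satisfies $P_NF=0$, and $|F|\leq3$ and
	$\mathcal VF\geq\Lambda$ at every point of $[0,1]$.
\end{lem}
\begin{proof}
	Append knots until all are $k$-fold and all gaps are shorter than $\delta$. Then
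	insert a function from Lemma~\ref{lem:iterate} into each gap. We obtain a list of
	some length $N'$ and $G\in S_{N'}$ with $P_NG=0$, $|G|\leq2$, $|\Delta_nG|\leq1$ and
	$\mathcal VG\geq\Lambda+2$.

	Move $\xi_{N+1},\ldots,\xi_{N'}$ by less than $\varepsilon$ so that all knots
	become distinct. If $\xi_n$ was the $j$th occurrence of a point, let
	$s_1,\ldots,s_j$ be the new positions of its first $j$ occurrences. Define
	$p_n^\varepsilon(x)$ as the average of $(x-\sum_i\theta_is_i)_+^{k-j}$ over the
	simplex $\theta_i\geq0$, $\sum_i\theta_i=1$. By the Hermite--Genocchi formula,
	this is a nonzero constant multiple of the divided difference of
	$y\mapsto(x-y)_+^{k-1}$ at $s_1,\ldots,s_j$. Hence the polynomials of degree less
	than $k$ and $p_1^\varepsilon,\ldots,p_n^\varepsilon$ span the $n$th spline space of
	the new list. If $j<k$, then $p_n^\varepsilon\to p_n$ uniformly as
	$\varepsilon\to0$. If $j=k$, then $0\leq p_n^\varepsilon\leq1$, and
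	$p_n^\varepsilon(x)=p_n(x)$ for $|x-\xi_n|>\varepsilon$.

	Let $G^\varepsilon$ arise from $G$ by replacing each $p_n$ with $p_n^\varepsilon$,
	and let $\Delta_n^\varepsilon$ be the difference operators of the new list. The Gram
	matrices of the bases converge. So the coefficients of
	$\Delta_n^\varepsilon G^\varepsilon$ in the new basis tend to those of $\Delta_nG$
	in the old one, and $P_NG^\varepsilon\to0$ uniformly.

	At points $x$ farther than $\varepsilon$ from all former $k$-fold knots, we get
	$\Delta_n^\varepsilon G^\varepsilon(x)=\Delta_nG(x)+o(1)$ and
	$G^\varepsilon(x)=G(x)+o(1)$. Here and below, $o(1)$ is uniform in $x$. Now let
	$|x-b|\leq\varepsilon$, where $b$ is a former $k$-fold knot with last occurrence
	$\xi_m$. Put $\theta=p_m^\varepsilon(x)\in[0,1]$. Then
	$p_n^\varepsilon(x)=(1-\theta)p_n(b-)+\theta p_n(b+)+o(1)$ for all $n$, so that
	\[
		\Delta_n^\varepsilon G^\varepsilon(x)
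		=(1-\theta)\Delta_nG(b-)+\theta\Delta_nG(b+)+o(1),
	\]
	and likewise for $G^\varepsilon(x)$. For $n<m$ the function $\Delta_nG$ is
	continuous at $b$, and for $n>m$ it vanishes on one side of $b$. Thus the two
	terms on the right can cancel only for $n=m$, and omitting this index costs at most one.

	In both cases, $\sum_n|\Delta_n^\varepsilon G^\varepsilon(x)|\geq\Lambda+1-o(1)$
	and $|G^\varepsilon(x)|\leq2+o(1)$. Hence $F=G^\varepsilon-P_NG^\varepsilon$ has
	the required properties for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
	Starting from the empty list, apply Lemma~\ref{lem:simple} successively with
	$\Lambda=4^m$ and $\delta=1/m$, for $m=1,2,\ldots$ We obtain a dense sequence of
	distinct knots, indices $0=N_0<N_1<\cdots$, and continuous splines
	$F_m\in S_{N_m}$ orthogonal to $S_{N_{m-1}}$, with $|F_m|\leq3$ and
	$\mathcal VF_m\geq4^m$. The function $f=\sum_m2^{-m}F_m$ is continuous, and
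	$\Delta_nf=2^{-m}\Delta_nF_m$ for $N_{m-1}<n\leq N_m$. Therefore
	$\sum_n|\Delta_nf|\geq\sum_m2^m=\infty$ at every point.
\end{proof}

\end{document}
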